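\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp well-posedness of KdV$m$ on the half-line]{Sharp well-posedness of the higher dispersion KdV equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

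\begin{abstract}
We find the lowest Sobolev regularity at which the initial-boundary value problem for the Korteweg--de Vries equation with dispersion of order $m=2j+1$ is locally well-posed on the right half-line. For every $j\ge1$ the threshold is $s=-j$: the problem is well-posed down to and including this exponent, and norm inflation occurs below it. The previously known ranges were $s>-j+\frac14$ for $j\ge2$ and $s\ge-\frac34$ for $j=1$. In particular, the KdV equation is well-posed with initial data in $H^{-1}(0,\infty)$ and boundary data in $L^2(0,T)$. The solution is built from a solution on the whole line and an exponentially localized boundary correction, which satisfies parabolic estimates.
\end{abstract}

\maketitle

\section{Introduction and Results}

We consider the initial-boundary value problem (ibvp)
\begin{subequations}\label{ibvp}
\begin{align}
&\p_tu+(-1)^{j+1}\p_x^mu+uu_x=0, && x>0,\ 0<t<T,\label{eqn}\\
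&u(x,0)=u_0(x), && x>0,\\
&\p_x^\ell u(0,t)=g_\ell(t), && 0<t<T,\ \ \ell=0,\dots,j-1,
\end{align}
\end{subequations}
for a real-valued function $u$, where $m=2j+1$ and $j\ge1$. Equation \eqref{eqn}, called KdVm, is the KdV equation for $j=1$ and the Kawahara equation for $j=2$. Himonas and Yan \cite{HY} proved that \eqref{ibvp} is locally well-posed for $u_0\in H^s$ and $g_\ell\in H^{(s+j-\ell)/m}$ when $-j+\frac14<s\le j+1$ and $s\ne\frac12,\dots,j-\frac12$. For $j=1$, Cavalcante \cite{Cav} recently added the endpoint $s=-\frac34$. We show that for every $j\ge 1$ well-posedness continues down to $s=-j$, and no further.

We first fix the spaces. We write $\R^+=(0,\infty)$, and Sobolev spaces on intervals are spaces of restrictions, with the quotient norm. The data $(u_0,g)=(u_0,g_0,\dots,g_{j-1})$ are taken in
\[
D^s_T=H^s(\R^+)\times\prod_{\ell=0}^{j-1}H^{\frac{s+j-\ell}{m}}(0,T).
\]
The solution space $Z^s_T$ consists of those $u\in C([0,T];H^s(\R^+))$ for which $x\mapsto\p_x^\ell u(x,\cdot)$ is continuous from $[0,\infty)$ to $H^{(s+j-\ell)/m}(0,T)$ for $\ell<j$, and
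\[
\|u\|_{Z^s_T}=\sup_{t}\|u(t)\|_{H^s(\R^+)}
+\sup_{y\ge0}\|u\|_{L^2(0,T;H^{s+j}(y,y+1))}
+\sum_{\ell=0}^{j-1}\sup_{x\ge0}\|\p_x^\ell u(x,\cdot)\|_{H^{\frac{s+j-\ell}{m}}(0,T)}<\infty .
\]
For $s\ge-j$ the middle term makes $u^2$ locally integrable. A \emph{smooth solution} is a solution in $C^\infty([0,T];H^\infty(\R^+))$. The data are \emph{smooth} if $u_0\in H^\infty(\R^+)$, $g_\ell\in C^\infty[0,T]$, and each $g_\ell^{(n)}(0)$ equals the value of $\p_t^n\p_x^\ell u(0,0)$ computed from $u_0$ by means of \eqref{eqn}. Test functions on $\R^+$ and $(0,T)$ are smooth data, so smooth data are dense in $D_T^s$ in the range of $s$ below.

\begin{theorem}[Well-posedness down to $H^{-j}$]\label{thm-wp}
Let $j\ge1$ and $-j\le s<-j+\frac12$. There is $c_0=c_0(j,s)\in(0,1]$ with the following property. Given $R,T>0$, let
\begin{equation}\label{lifespan}
T_0=\min\big\{T,\ c_0(1+R)^{-\frac{2m}{2j-1}}\big\}.
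\end{equation}
For smooth data with $\|(u_0,g)\|_{D^s_T}<R$, the ibvp \eqref{ibvp} has exactly one smooth solution on $[0,T_0]$. The map $(u_0,g)\mapsto u$ has a unique continuous extension
\[
\{(u_0,g)\in D^s_T:\|(u_0,g)\|_{D^s_T}<R\}\longrightarrow Z^s_{T_0}.
\]
Each $u$ so obtained solves \eqref{eqn} in the sense of distributions, takes the data $(u_0,g)$, and satisfies
\begin{equation}\label{size}
\|u\|_{Z^s_{T_0}}\le C(j,s,T_0)\,\|(u_0,g)\|_{D^s_T}.
\end{equation}
If $j\ge2$, the extended map is Lipschitz and real analytic.
\end{theorem}

\begin{theorem}[Norm inflation below $H^{-j}$]\label{thm-ill}
Let $j\ge1$. There are times $T_n\to0$ and smooth solutions $u_n$ of \eqref{ibvp} on $[0,T_n]$, with $g=0$ and $u_n(0)\in C_c^\infty(\R^+)$, such that
\[
\|u_n(0)\|_{H^s(\R^+)}\to0\ \text{ for all } s<-j,
\qquad
\sup_{0\le t\le T_n}\|u_n(t)\|_{H^\sigma(\R^+)}\to\infty\ \text{ for all }\sigma\in\R.
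\]
In particular, for $s<-j$ the data-to-solution map has no extension that is continuous at the origin of $D^s_T$.
\end{theorem}

The range of Theorem \ref{thm-wp} overlaps that of \cite{HY}. Together they cover $-j\le s\le j+1$, apart from the half-integers listed above, and by Theorem \ref{thm-ill} the lower bound is optimal. Uniqueness is meant as in Killip and Vi\c{s}an \cite{KV}: $u$ is the only limit of smooth solutions whose data converge to $(u_0,g)$. We make no claim about uniqueness among all distributional solutions or about global existence. For $j=1$ we assert only continuity of the flow; on the line, uniform continuity is known to fail for $s<-\frac34$ \cite{CCT}.

We now describe the proof. After rescaling, the data are small and the time interval is $I=[0,1]$. Throughout,
\[
L=\p_t+(-1)^{j+1}\p_x^m,\qquad \widehat{S(t)f}=e^{it\xi^m}\widehat f,\qquad
\cD F=\int_0^tS(t-t')F(t')\,dt',\qquad \rho=s+j\in[0,\tfrac12).
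\]
For $j\ge2$ our unknown is $v=u$. For $j=1$ we put $u=-6M_1(v)$, where
\[
M_\kappa(v)=v_x+v^2-2\kappa v
\]
is Gardner's form of the Miura transform \cite{Miura}. For $j=1$, smooth $v$ and $q=M_\kappa(v)$, one has
\begin{equation}\label{miura}
Lq-6qq_x=(\p_x+2v-2\kappa)\big[Lv-\p_x(2v^3-6\kappa v^2)\big].
\end{equation}
In both cases it therefore suffices to solve
\begin{equation}\label{v-problem}
Lv=\p_xG(v),\qquad \Gamma v+Q(v)=\gamma,
\end{equation}
with the notation of the following table. The table also defines a regularity index $r$, a number $\ell_*$ and a space $\cN$ of forcing terms.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 & G(v) & \Gamma v & Q(v) & \gamma & r & \ell_* & \cN\\ \hline
j\ge2 & -\frac12v^2 & (\p_x^\ell v(0,\cdot))_{\ell<j} & 0 & g & s & j-1 & L^1(I;H^r(\R))\\
j=1 & 2v^3-6v^2 & (v_x-2v)(0,\cdot) & v(0,\cdot)^2 & -\frac16g_0 & s+1 & 1 & L^2(I;H^{r-1}(\R))
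\end{array}
\]
The space of boundary data is $\cH=\prod_{\ell<j}H^{(\rho-\ell)/m}(I)$. The exponents
\[
\mu_\ell=\frac{r+j-\ell}{m},\qquad 0\le\ell\le\ell_*,
\]
all lie in $(-\frac12,\frac12)$. Let $\cT$ be the space of $w$ such that $\p_x^\ell w$ is a bounded continuous function of $x\ge0$ with values in $H^{\mu_\ell}(I)$ for $\ell\le\ell_*$, with the sum of the supremum norms. Then $\Gamma:\cT\to\cH$ is bounded. Let
\[
\cE=C(I;H^r(\R))\cap L^2(I;H^{r+j}(\R)),
\]
and let $\cE_+$ be the same space over $\R^+$. Fix $\phi\in C_c^\infty(-1,1)$ whose translates $\phi_k=\phi(\cdot-k)$, $k\in\mathbb Z$, sum to $1$.

We seek $v=A+w$, where $A$ is a solution on the whole line and $w$ is a correction on the half-line. They lie in the Banach spaces with norms
\begin{align*}
\|A\|_{\cU}&=\|A\|_{C(I;H^r(\R))}+\sup_{k\in\mathbb Z}\|\phi_kA\|_{L^2(I;H^{r+j}(\R))}+\|A\|_{\cT},\\
\|w\|_{\cW}&=\sum_{k\ge0}e^{2k}\|\phi_kw\|_{\cE_+}+\|w\|_{\cT}.
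\end{align*}
The reason for this splitting is that the boundary produces only waves that decay exponentially in $x$, and $L$ is parabolic on such functions. The equation for $w$ can then be solved knowing only the local smoothing norms of $A$. The two ingredients are as follows.

\begin{theorem}[Forced linear estimate on the half-line]\label{thm-lin}
Let $h\in\cH$ and $F=\sum_{n\ge0}F_n$, where $F_n\in\cN$ is supported in $|x-n|\le1$ and the right-hand side of \eqref{lin-est} is finite. Then formula \eqref{S-def} defines a solution $w=\cS[h;F]$ of
\[
Lw=F\ \text{ on }\R^+\times(0,1),\qquad w(\cdot,0)=0,\qquad \Gamma w=h,
\]
and
\begin{equation}\label{lin-est}
\|\cS[h;F]\|_{\cW}\lesssim\|h\|_{\cH}+\sum_{n\ge0}e^{2n}\|F_n\|_{\cN}.
\end{equation}
\end{theorem}

\begin{theorem}[Solutions on the line]\label{thm-line}
There is a continuous map $U_0\mapsto A$ from a ball about the origin of $H^s(\R)$ into $\cU$, with $\|A\|_\cU\lesssim\|U_0\|_{H^s}$, that has the following property. If $U_0\in H^\infty(\R)$, then $A\in C^\infty(I;H^\infty(\R))$ solves $LA=\p_xG(A)$, and
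\[
U=A\quad(j\ge2),\qquad U=-6M_1(A)\quad(j=1)
\]
solves KdVm on the line with $U(0)=U_0$. For $j\ge2$ the map is Lipschitz and real analytic, and
\begin{equation}\label{quad}
\|A-S(t)U_0\|_{\cU}\lesssim\|U_0\|_{H^s}^2 .
\end{equation}
\end{theorem}

Earlier work on the half-line follows three methods. The boundary forcing operators of Colliander and Kenig \cite{CK} led to the range $s>-\frac34$ for KdV in Holmer \cite{Hol}, and to $s>-\frac74$ for the Kawahara equation in Cavalcante and Kwak \cite{CKw}. Bona, Sun and Zhang used the Laplace transform in time \cite{BSZ02} and also reached $s>-\frac34$ \cite{BSZ06}. The Fokas method was used in \cite{FHM,Yan,HY}, and by Gallego and Kwak \cite{GK} for Robin conditions with $s>-j+\frac14$. The parabolic effect of exponential weights goes back to Tosio Kato \cite{K83}. With it, Bona, Sun and Zhang \cite{BSZ08} treated KdV on the half-line for $s>-1$, provided that $e^{\nu x}u_0\in H^s$ for some $\nu>0$. We apply this idea to the correction $w$ alone, so no weight is imposed on the data.

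On the line, Killip and Vi\c{s}an \cite{KV} proved that KdV is well-posed in $H^{-1}$, and our proof for $j=1$ relies on their theorem. Local smoothing at that regularity is due to Buckmaster and Koch \cite{BK}, and its stability under limits to \cite{KV}. Section \ref{sec-kdv} adapts these ideas to the uniform and fractional bounds that we need. For $j=2$, Takamori Kato \cite{TK} proved well-posedness on the line for $s\ge-2$ and ill-posedness for $s<-2$. For $j\ge3$ the best result on the line that we know is the range $s>-j+\frac14$ of Figueira, Himonas and Yan \cite{FHY}. We treat all $j\ge2$ by a normal form in the sense of Shatah \cite{Sh}. The proof of Theorem \ref{thm-ill} uses the transfer from high to low frequencies exploited by Bejenaru and Tao \cite{BT} and, for $j=1$, the compactness argument of Molinet \cite{Mol}. See \cite{Car} for norm inflation for KdV on the line and the circle.

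The paper is organized as follows. Section \ref{sec-pure} treats the linear problem with boundary data only, and Section \ref{sec-forced} proves Theorem \ref{thm-lin}. Theorem \ref{thm-line} is proved in Section \ref{sec-nf} for $j\ge2$ and in Section \ref{sec-kdv} for $j=1$. Sections \ref{sec-wp} and \ref{sec-ill} contain the proofs of Theorems \ref{thm-wp} and \ref{thm-ill}.

\section{Reduced pure ibvp}\label{sec-pure}

We often use the following fact \cite{Str}: for $|\mu|<\frac12$ and every interval $J$,
\begin{equation}\label{cut}
\|\mathbf 1_Jf\|_{H^\mu(\R)}\le C_\mu\|f\|_{H^\mu(\R)} .
\end{equation}
Thus elements of $H^\mu(J)$ can be extended by zero, and test functions are dense in $H^\mu(J)$. In particular we extend $h\in\cH$ by zero.

We solve $Lw=0$, $w(\cdot,0)=0$, $\Gamma w=h$ by the Laplace transform $\widetilde h(z)=\int e^{-zt}h(t)\,dt$, as in \cite{BSZ02}. For $\operatorname{Re}z>0$ let
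\[
\lambda_p(z)=-e^{i\pi(j+1-2p)/m}z^{1/m},\qquad p=1,\dots,j,
\]
with the principal root. Then $\lambda_p^m=(-1)^jz$, so $Le^{zt+\lambda_px}=0$. Since $|\arg(-\lambda_p)|\le\frac\pi2-\frac\pi m$, we have $\operatorname{Re}\lambda_p\le-\sin(\frac\pi m)|z|^{1/m}$. Fix $\sigma_0$ with $\sin(\frac\pi m)\sigma_0^{1/m}\ge6$. On the line $z=\sigma_0+i\tau$,
\begin{equation}\label{roots}
-\operatorname{Re}(\lambda_p+3)\simeq|\lambda_p+3|\simeq\la\tau\ra^{1/m}.
\end{equation}
Define $c_p(z)$ by
\[
\sum_{p=1}^j\lambda_p^\ell c_p=\widetilde h_\ell\quad(0\le\ell<j)\ \text{ if }j\ge2,
\qquad (\lambda_1-2)c_1=\widetilde h\ \text{ if }j=1,
\]
and set
\begin{equation}\label{K-def}
\cK h(x,t)=\frac1{2\pi}\sum_{p=1}^j\int_\R e^{zt+\lambda_p(z)x}c_p(z)\,d\tau,\qquad z=\sigma_0+i\tau .
\end{equation}

\begin{lemma}[Estimates for the pure ibvp]\label{lem-pure}
The operator $\cK:\cH\to\cW$ is bounded, $L\cK h=0$, and $\Gamma\cK h=h$. If $h$ vanishes for $t<t_0$, then $\cK h$ vanishes for $t\le t_0$; in particular $\cK h(\cdot,0)=0$. For $j\ge2$, $\cK$ is compact from $\cH$ to $L^2(\R^+\times I)$.
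\end{lemma}

\begin{proof}
For $j\ge2$ we invert a constant Vandermonde matrix and find that $c_p$ is a linear combination of the functions $z^{-\ell/m}\widetilde h_\ell$. For $j=1$ we have $|\lambda_1-2|\ge|\lambda_1|$. In both cases
\begin{equation}\label{cp}
\|\la\tau\ra^{(r+j)/m}c_p\|_{L^2_\tau}\lesssim\|h\|_\cH .
\end{equation}
Plancherel's theorem in $t$ now bounds the $\cT$ norm, and continuity in $x$ follows by dominated convergence.

Let $\lambda=\lambda_p+3$. By \eqref{roots}, $\|e^{\lambda x}\|_{H^{r+j}(\R^+)}\lesssim\la\tau\ra^{(r+j-1/2)/m}$. Hence
\begin{equation}\label{K-L2}
\|e^{3x}\cK h\|_{L^2(I;H^{r+j}(\R^+))}\lesssim\sum_p\|\la\tau\ra^{(r+j-\frac12)/m}c_p\|_{L^2_\tau}.
\end{equation}
The exponent here is smaller than in \eqref{cp} and $h$ is supported in $I$, so Rellich's theorem gives the compactness assertion. Next we claim that, for real $n$,
\[
\Big\|\int_\R\beta(\tau)e^{\lambda x}\,d\tau\Big\|_{H^n(\R^+)}\lesssim\|\la\tau\ra^{(n+j)/m}\beta\|_{L^2}.
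\]
For $n=0$, bound the integrand by $|\beta|e^{-c|\tau|^{1/m}x}$, substitute $|\tau|=\nu^m$, and use the boundedness of the Laplace transform on $L^2(\R^+)$. For positive integers $n$, differentiate. For negative integers, write $e^{\lambda x}=\p_x^{|n|}(\lambda^ne^{\lambda x})$. Interpolation gives the remaining $n$. We apply the claim with $n=r$ and $\beta=e^{zt}c_p$, which is continuous in $t$ in the weighted $L^2$ norm. Together with \eqref{K-L2}, this gives $\|e^{3x}\cK h\|_{\cE_+}\lesssim\|h\|_\cH$. Therefore $\|\cK h\|_\cW\lesssim\|h\|_\cH$.

For test functions $h$, the equation and the boundary condition follow from \eqref{K-def}. If $h$ is supported in $t>t_0$, then $c_p$ is holomorphic in $\operatorname{Re}z>0$ and is $O(|z|^{-2}e^{-t_0\operatorname{Re}z})$ for $\operatorname{Re}z\ge\sigma_0$. Moving the line of integration to the right shows that $\cK h=0$ for $t\le t_0$. The general case follows by density.
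\end{proof}

\section{Proof of the forced linear ibvp estimate}\label{sec-forced}

We begin with the standard smoothing estimates on the line.

\begin{lemma}\label{lem-free}
We have $\|S(t)f+\cD F\|_\cU\lesssim\|f\|_{H^r}+\|F\|_{L^1(I;H^r)}$. The bound on the traces holds uniformly in $x\in\R$.
\end{lemma}

\begin{proof}
If $\widehat f$ is supported in $|\xi|\ge1$, the substitution $\tau=\xi^m$ gives
\begin{equation}\label{kato}
\|\p_x^\ell S(t)f(x)\|_{H^\mu_t(\R)}\simeq\|f\|_{H^{m\mu+\ell-j}}\qquad(x,\mu\in\R,\ \ell\ge0),
\end{equation}
with continuity in $x$. If $\widehat f$ is supported in $|\xi|\le1$, all derivatives of $S(t)f$ are bounded by $C\|f\|_{L^2}$. Taking $\mu=\mu_\ell$ gives the trace bound. Taking $\mu=0$ gives $\|\phi_kS(t)f\|_{L^2(I;H^n)}\lesssim\|f\|_{H^{n-j}}$ for integers $n\ge0$, and then for $n=r+j$ by interpolation. Finally,
\begin{equation}\label{superpos}
\cD F=\int_I\mathbf 1_{t>t'}\,S(t)\big[S(-t')F(t')\big]\,dt',
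\end{equation}
so the estimate for $\cD F$ follows from \eqref{cut} and Minkowski's inequality.
\end{proof}

\begin{lemma}[Localized data and forcing]\label{lem-loc}
Let $f\in H^r$ and $F\in\cN$ be supported in $|x-n|\le1$, and let $y=S(t)f+\cD F$. For $a\in\{1,3\}$ and $\ell\le\ell_*$,
\begin{align}
\|e^{a(x-n)}y\|_{\cE}&\lesssim\|f\|_{H^r}+\|F\|_\cN,\label{loc-E}\\
\|\p_x^\ell y(x,\cdot)\|_{H^{\mu_\ell}(I)}&\lesssim(1+e^{n-x})\big(\|f\|_{H^r}+\|F\|_\cN\big),\label{loc-T}
\end{align}
and the traces are continuous in $x$.
\end{lemma}

\begin{proof}
By translation we may take $n=0$, and by density we may take $f$ and $F$ to be test functions. Shifting the contour in the Fourier integral shows that, for $t\ge0$, the operator $e^{ax}S(t)e^{-ax}$ is the Fourier multiplier $e^{it(\xi+ia)^m}$. Since $\operatorname{Im}(\xi+ia)^m=ma\xi^{2j}+O(\la\xi\ra^{2j-2})$,
\[
|e^{it(\xi+ia)^m}|\le Ce^{-ct\la\xi\ra^{2j}},\qquad t\in I .
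\]
By Plancherel's theorem in $x$, this family maps $H^r$ into $\cE$. Its Duhamel integral maps $L^1(I;H^r)$ into $\cE$ by Minkowski's inequality, and $L^2(I;H^{r-j})$ into $\cE$ by Young's inequality in $t$. This proves \eqref{loc-E}.

Lemma \ref{lem-free} gives \eqref{loc-T} except for the term $\cD F$ when $j=1$, in which case $r=\rho$. Extend $F$ by zero for $t\notin I$, and let $\widetilde y=\mathbf 1_{t>0}e^{x-2t}\cD F$. The space-time Fourier transform of $\widetilde y$ is that of $e^{x-2t}F$ divided by
\[
p(\xi,\tau)=1+3\xi^2+i(\tau-\xi^3+3\xi).
\]
Let $\nu$ be the real cube root of $\tau$. Since $|\tau-\xi^3|\simeq|\xi-\nu|(\xi^2+\nu^2)$,
\[
|p|\simeq\la\xi\ra^2+|\tau-\xi^3|\gtrsim\la\xi-\nu\ra(\la\xi\ra+|\nu|)^2 .
\]
For $\ell=0,1$ we have $0\le2\ell+2-2\rho\le4$, and so
\[
\int_\R\frac{\la\xi\ra^{2\ell+2-2\rho}}{|p|^2}\,d\xi\lesssim\la\nu\ra^{2\ell-2-2\rho}\int_\R\frac{d\xi}{\la\xi-\nu\ra^2}\lesssim\la\tau\ra^{-2\mu_\ell}.
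\]
By the Cauchy--Schwarz inequality in $\xi$, the $L^2_\tau L^1_\xi$ norm of $\la\tau\ra^{\mu_\ell}\la\xi\ra^\ell\,\widehat{\widetilde y}$ is at most $C\|F\|_\cN$. Thus $\p_x^\ell\widetilde y$ is bounded and continuous in $x$ with values in $H^{\mu_\ell}$. Multiplying by $e^{2t-x}$ gives \eqref{loc-T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
By \eqref{loc-E}, $\|\phi_k\cD F_n\|_\cE\lesssim e^{-a(k-n)}\|F_n\|_\cN$. We take $a=3$ if $k\ge n$ and $a=1$ if $k<n$, and obtain
\[
e^{2k}\|\phi_k\cD F_n\|_\cE\lesssim e^{-|k-n|}e^{2n}\|F_n\|_\cN .
\]
By \eqref{loc-T}, $\|\cD F_n\|_\cT\lesssim e^n\|F_n\|_\cN$. Summing gives $\|\cD F\|_\cW\lesssim\sum_ne^{2n}\|F_n\|_\cN$. By Lemma \ref{lem-pure}, the function
\begin{equation}\label{S-def}
\cS[h;F]=\cD F+\cK(h-\Gamma\cD F)
\end{equation}
has all the stated properties.
\end{proof}

\section{Multilinear estimates -- Proof of Theorem \ref{thm-line} for $j\ge2$}\label{sec-nf}

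Here and in the next sections we use the following product estimates on $\R$, valid for $0\le\rho<\frac12$:
\begin{align}
\|f_1f_2\|_{H^{\rho-1}}&\lesssim\|f_1\|_{H^\rho}\|f_2\|_{H^\rho},\label{p1}\\
\|f_1f_2\|_{H^\rho}&\lesssim\|f_1\|_{H^\rho}\|f_2\|_{H^1},\label{p2}\\
\|f_1f_2\|_{H^{\rho/3}}&\lesssim\|f_1\|_{H^{(\rho+1)/3}}\|f_2\|_{H^{(\rho+1)/3}},\label{p3}\\
\|f_1f_2f_3\|_{H^\rho}&\lesssim\sum_i\|f_i\|_{H^\rho}\prod_{i'\ne i}\|f_{i'}\|_{L^2}^{1/2}\|f_{i'}\|_{H^1}^{1/2}.\label{p4}
\end{align}
The first three are cases of the Sobolev multiplication law. The last follows from $\la\xi_1+\xi_2+\xi_3\ra^\rho\lesssim\sum\la\xi_i\ra^\rho$, Young's inequality, and $\|\widehat f\|_{L^1}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$.

In the rest of this section $j\ge2$, so $r=s$. Time norms are over $I$. Let
\[
X=\{v\in C(I;H^s(\R)):Lv\in L^1H^s\},\qquad\|v\|_X=\|v(0)\|_{H^s}+\|Lv\|_{L^1H^s}.
\]
By Lemma \ref{lem-free}, $X\subset\cU$. Let $P_N$, $N=1,2,4,\dots$, be smooth Littlewood--Paley projections, with symbols supported in $|\xi|\le2$ for $N=1$ and in $N/2\le|\xi|\le2N$ for $N\ge2$. We write $z_N$ for any free wave $S(t)f$ with $\|f\|_{L^2}\le1$ and with $\widehat f$ supported in the corresponding set. Then
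\begin{equation}\label{strich}
\|z_N\|_{L^4_tL^\infty_x}\lesssim N^{-(2j-1)/4}\le N^{-3/4}
\end{equation}
by \cite[Theorem 2.1]{KPV}, or by Bernstein's inequality if $N=1$. If two free waves $z,z'$ of $L^2$ norm at most $1$ satisfy $|\xi_1^{2j}-\xi_2^{2j}|\gtrsim N^{2j}$ for all $\xi_1,\xi_2$ in their respective frequency supports, then
\begin{equation}\label{bilin}
\|zz'\|_{L^2_{x,t}}\lesssim N^{-j}.
\end{equation}
This follows from Plancherel's theorem, because $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^m+\xi_2^m)$ is at most two-to-one off the line $\xi_1+\xi_2=0$ and has Jacobian $m|\xi_1^{2j}-\xi_2^{2j}|$.

\medskip\noindent
{\bf The normal form.} We have
\[
(\xi_1+\xi_2)^m-\xi_1^m-\xi_2^m=\xi_1\xi_2(\xi_1+\xi_2)\Theta(\xi_1,\xi_2),
\]
where $\Theta$ is a homogeneous polynomial of degree $2j-2$. It is positive away from the origin. Indeed, $\Theta$ is even and is symmetric in $\xi_1,\xi_2,-\xi_1-\xi_2$, so we may assume $\xi_1,\xi_2\ge0$. Then the binomial theorem gives $(\xi_1+\xi_2)\Theta\ge m(\xi_1^{m-2}+\xi_2^{m-2})$. Note also that $\Theta(1,-1)=\Theta(1,0)=m$. Let $\chi$ be the symbol of $1-P_1$, and define
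\[
B(f_1,f_2)=\frac1{(2\pi)^2}\iint e^{ix(\xi_1+\xi_2)}b(\xi_1,\xi_2)\widehat f_1(\xi_1)\widehat f_2(\xi_2)\,d\xi_1d\xi_2,
\qquad b=\frac{\chi(\xi_1)\chi(\xi_2)}{2\xi_1\xi_2\Theta(\xi_1,\xi_2)}.
\]
Since $|b|\lesssim\la\xi_1\ra^{-j}\la\xi_2\ra^{-j}$, the Fourier transform of $B(f_1,f_2)$ is bounded by $C\|f_1\|_{H^{-j}}\|f_2\|_{H^{-j}}$. As $-j\le s<-\frac12$, this gives
\begin{equation}\label{B-fixed}
\|B(f_1,f_2)\|_{H^s}\lesssim\|f_1\|_{H^s}\|f_2\|_{H^s}.
\end{equation}
For $v\in X$, the choice of $b$ gives
\begin{equation}\label{LB}
LB(v,v)=2B(v,Lv)-\tfrac12\p_x\big((v-P_1v)^2\big).
\end{equation}
This is a direct computation when $v$ has bounded frequency support. It extends to $X$ by density, since $X\subset L^2_{\rm loc}$.

\begin{lemma}[Multilinear estimates]\label{lem-multi}
For $v_1,v_2,v_3\in X$,
\begin{align}
\|B(v_1,v_2)\|_{L^2H^\rho}+\|B(v_1,v_2)\|_\cU&\lesssim\|v_1\|_X\|v_2\|_X,\label{m1}\\
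\|\p_x(P_1v_1\cdot v_2)\|_{L^1H^s}&\lesssim\|v_1\|_X\|v_2\|_X,\label{m2}\\
\|\p_x(v_1B(v_2,v_3))\|_{L^1H^s}&\lesssim\|v_1\|_X\|v_2\|_X\|v_3\|_X .\label{m3}
\end{align}
\end{lemma}

\begin{proof}
The $C(I;H^s)$ part of \eqref{m1} follows from \eqref{B-fixed}. The other norms on the left, namely those of $L^2H^\rho$, $\cT$ and $L^1H^s$, are stable under multiplication by $\mathbf 1_{t>t'}$, by \eqref{cut}. All the operators act at fixed time. So by \eqref{superpos} it suffices to take $v_i=S(t)f_i$. Put $d_{i,N}=N^s\|P_Nf_i\|_{L^2}$, so that $\|P_Nf_i\|_{L^2}=N^{j-\rho}d_{i,N}$ and $\sum_Nd_{i,N}^2\lesssim\|f_i\|_{H^s}^2$.

We decompose $B$ into blocks by writing $1-P_1=\sum_{N\ge2}P_N$ in each argument. By symmetry we consider frequencies $N\ge N'\ge2$. Multiply $1/(2\xi_1\xi_2\Theta)$ by smooth cutoffs to $|\xi_1|\simeq N$ and $|\xi_2|\simeq N'$, and rescale these regions to unit size. The result is $N^{1-2j}N'^{-1}$ times a function in a fixed bounded subset of $C_c^\infty(\R^2)$. Hence the block is a superposition of products of translates of its two inputs, with total weight at most
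\begin{equation}\label{weight}
CN^{1-2j}N'^{-1}=C(NN')^{-j}(N'/N)^{j-1}.
\end{equation}
Translates of the waves $z_N$ are waves of the same kind. So it is enough to estimate products of such waves.

\smallskip\noindent
\emph{Proof of \eqref{m1}.} By \eqref{weight}, the block is a superposition of products $z_Nz_{N'}$ with total weight $\lesssim N^{-\rho}d_{1,N}d_{2,N'}$. By \eqref{strich},
\[
\|z_Nz_{N'}\|_{L^2H^\rho}\lesssim N^\rho\|z_N\|_{L^4_tL^\infty_x}\|z_{N'}\|_{L^\infty_tL^2_x}\lesssim N^{\rho-3/4}.
\]
Therefore
\begin{equation}\label{B-L2}
\|B(v_1,v_2)\|_{L^2H^\rho}\lesssim\sum_{N\ge N'}N^{-3/4}\big(d_{1,N}d_{2,N'}+d_{2,N}d_{1,N'}\big).
\end{equation}
For the traces, \eqref{kato} and Bernstein's inequality give $\|\p_x^\ell(z_Nz_{N'})(x)\|_{L^2_t(\R)}\lesssim N^{\ell-j+1/2}\le N^{-1/2}$ for $\ell\le j-1$. The time frequencies of this function are $O(N^m)$, and $\mu_\ell\le\rho/m$. Hence $\|z_Nz_{N'}\|_\cT\lesssim N^{\rho-1/2}$. This gives \eqref{B-L2} for the $\cT$ norm, with $N^{-1/2}$ in place of $N^{-3/4}$. Both sums are $\lesssim\|f_1\|_{H^s}\|f_2\|_{H^s}$.

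\smallskip\noindent
\emph{Proof of \eqref{m2}.} For $N\ge32$, the product $z_1z_N$ has frequency $\simeq N$. By \eqref{bilin}, $\|\p_x(z_1z_N)\|_{L^2H^s}\lesssim N^{s+1-j}$. For $N<32$ the same bound follows from Bernstein's inequality. It remains to note that $\sum_NN^{1-j}d_{2,N}\lesssim\|f_2\|_{H^s}$.

\smallskip\noindent
\emph{Proof of \eqref{m3}.} Let $v_1$ have frequency $K$, and let the block of $B$ have frequencies $N\ge N'$. Let $N_1\ge N_2\ge N_3$ be the decreasing rearrangement of $K,N,N'$. Checking the three possible positions of $K$, we find
\[
K^j(N'/N)^{j-1}\le N_1^j(N_3/N_2)^{j-1}\le N_1^j\,N_3/N_2 .
\]
So this piece is a superposition of products $\pi=z_{N_1}z_{N_2}z_{N_3}$ with total weight
\begin{equation}\label{weight3}
\lesssim N_1^{-s}\,(N_3/N_2)\,d_{1,K}d_{2,N}d_{3,N'}.
\end{equation}

\emph{Case $N_2\le N_1/32$.} Here $\pi$ has frequency $\simeq N_1$. By \eqref{bilin} and \eqref{strich},
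\[
\|\p_x\pi\|_{L^1H^s}\lesssim N_1^{s+1}\|z_{N_1}z_{N_2}\|_{L^2_{x,t}}\|z_{N_3}\|_{L^2_tL^\infty_x}\lesssim N_1^{s+1-j}.
\]
After multiplication by \eqref{weight3} a factor $N_1^{-1}$ remains, and the sum converges.

\emph{Case $N_2>N_1/32$.} We claim that
\begin{equation}\label{claim}
\|\p_x\pi\|_{L^1H^s}\lesssim N_1^s .
\end{equation}
This suffices: the factor $N_3/N_2$ in \eqref{weight3} takes care of the sum in $N_3$, and the Cauchy--Schwarz inequality takes care of the sum over $N_1\simeq N_2$.

Suppose first that two of the three factors satisfy \eqref{bilin} with $N=N_1$. Placing the third in $L^2_{x,t}$ gives $\|\pi\|_{L^1_{x,t}}\lesssim N_1^{-j}$. Since $\pi$ has frequency $O(N_1)$ and $L^1(\R)\subset H^{1-j}(\R)$,
\[
\|\p_x\pi\|_{L^1H^s}\lesssim N_1^\rho\|\pi\|_{L^1H^{1-j}}\lesssim N_1^{\rho-j}=N_1^s .
\]
This covers $N_3\le N_1/32$. If $N_3>N_1/32$ and $N_3=1$, then \eqref{claim} follows from Bernstein's inequality. In the remaining case all frequencies satisfy $N_1/64\le|\xi|\le2N_1$. Split this range of $|\xi|$ into intervals of length $N_1/1024$, and split each factor accordingly. If two of the three intervals are neither equal nor adjacent, the preceding argument applies. Otherwise the numbers $|\xi_i|$ differ by at most $N_1/512$, which forces $|\xi_1+\xi_2+\xi_3|\simeq N_1$. Then, by \eqref{strich},
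\[
\|\p_x\pi\|_{L^1H^s}\lesssim N_1^{s+1}\|z_{N_1}\|_{L^\infty_tL^2_x}\|z_{N_2}\|_{L^4_tL^\infty_x}\|z_{N_3}\|_{L^4_tL^\infty_x}\lesssim N_1^{s-1/2}.
\]
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-line} for $j\ge2$]
We seek $A=v+B(v,v)$. By \eqref{LB}, $A$ solves KdVm with $A(0)=U_0$ if $v\in X$ satisfies
\begin{align*}
v={}&S(t)\big[U_0-B(v(0),v(0))\big]\\
&-\cD\Big[2B(v,Lv)+\p_x\Big(\tfrac12P_1v\,(2v-P_1v)+vB(v,v)+\tfrac12B(v,v)^2\Big)\Big].
\end{align*}
Apart from $S(t)U_0$, every term on the right is a continuous homogeneous polynomial of degree at least two from $X$ to $X$. For the quadratic and cubic terms this follows from \eqref{B-fixed}, \eqref{m2} and \eqref{m3}. For the quartic term it follows from \eqref{p1} and \eqref{m1}, since $s+1\le\rho-1$. For small $U_0$, the contraction principle and the implicit function theorem give a unique small solution $v$. It is Lipschitz and real analytic in $U_0$, and $\|v-S(t)U_0\|_X\lesssim\|U_0\|_{H^s}^2$. By \eqref{m1} and the inclusion $X\subset\cU$, the function $A$ inherits these properties in $\cU$.

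The map $U_0\mapsto A$ commutes with translations in $x$. If $U_0\in H^\infty$, then $y\mapsto U_0(\cdot+y)$ is smooth with values in $H^s$. Hence $y\mapsto A(\cdot+y,\cdot)$ is smooth with values in $C(I;H^s)$, that is, $A\in C(I;H^\infty)$. The equation then gives smoothness in $t$.
\end{proof}

\section{The Gardner transform -- Proof of Theorem \ref{thm-line} for $j=1$}\label{sec-kdv}

In this section $j=1$ and $r=\rho=s+1$. The function $q=-U/6$ solves $Lq=6qq_x$. We use two published results about this equation on the line.
\begin{itemize}
\item It is globally well-posed in $H^n(\R)$ for each integer $n\ge2$ \cite{BS}. In particular, data in $H^\infty$ give solutions in $C^\infty(I;H^\infty)$.
\item Its solution map extends from Schwartz space to a jointly continuous map $\R\times H^{-1}(\R)\to H^{-1}(\R)$ \cite[Theorem 1.1]{KV}.
\end{itemize}
By density the two flows agree on $H^\infty$. So if a sequence of $H^\infty$ data converges in $H^{-1}$, the corresponding solutions converge in $C(I;H^{-1})$.

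For $\kappa\ge1$ let $\|f\|_{(\kappa)}=\|(\p_x-2\kappa)^{-1}f\|_{L^2}$. The kernel of $(\p_x-2\kappa)^{-1}$ has $L^2$ norm $(4\kappa)^{-1/2}$, so $\|f\|_{(\kappa)}\le\frac12\|f\|_{L^1}$. The equation $M_\kappa(v)=q$ is equivalent to
\begin{equation}\label{inv}
v=(\p_x-2\kappa)^{-1}(q-v^2).
\end{equation}
If $\|q\|_{(\kappa)}\le\frac14$, the right-hand side is a contraction on the ball $\|v\|_{L^2}\le\frac12$. Its fixed point $v=M_\kappa^{-1}q$ depends analytically on $q$ and satisfies
\begin{equation}\label{equiv}
\tfrac34\|v\|_{L^2}\le\|q\|_{(\kappa)}\le\tfrac54\|v\|_{L^2}.
\end{equation}
If $q$ is smooth in $t$ with values in $H^\infty$, then so is $v$, by iterating \eqref{inv}. Let $\Pi_\kappa$ be the Fourier projection onto $|\xi|\ge\kappa$.

\begin{lemma}[Local smoothing with high frequency tails]\label{lem-tail}
Let $q\in C^\infty(I;H^\infty)$ solve $Lq=6qq_x$, and put $a_\kappa=\|q(0)\|_{(\kappa)}$. Suppose that $a_1$ is less than a small absolute constant. Then for every $\kappa\ge1$ the function $v=M_\kappa^{-1}q$ is defined on $I$ and solves
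\begin{equation}\label{gardner}
Lv=\p_x(2v^3-6\kappa v^2).
\end{equation}
Moreover, uniformly in $k\in\mathbb Z$,
\begin{equation}\label{tails}
\sup_{t\in I}\|q(t)\|_{(\kappa)}\lesssim a_\kappa,\qquad
\|\phi_kq\|_{L^2_{x,t}}\lesssim a_1,\qquad
\|\Pi_\kappa(\phi_kq)\|_{L^2_{x,t}}\lesssim a_\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Note that $a_1/\kappa\le a_\kappa\le a_1$. As long as $\|q(t)\|_{(\kappa)}<\frac14$, the function $v$ is defined, and the bracket in \eqref{miura} is an $L^2$ solution of $y_x=(2\kappa-2v)y$. Nonzero solutions of this equation grow as $x\to+\infty$. So the bracket vanishes, which is \eqref{gardner}. From \eqref{gardner} we obtain
\begin{equation}\label{micro}
L(v^2)=\p_x(3v_x^2+3v^4-8\kappa v^3).
\end{equation}
Hence $\|v(t)\|_{L^2}$ is constant, and \eqref{equiv} gives $\|q(t)\|_{(\kappa)}\le\frac53a_\kappa$. If $a_1\le\frac18$, this persists on all of $I$ by continuity.

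Let $\eta=\operatorname{sech}(x-k)$ and $J^2=\iint\eta^2(v_x^2+v^4)\,dxdt$. In the rest of the proof, norms without a subscript are in $L^2(\R\times I)$. Integrating \eqref{micro} against $\tanh(x-k)$ gives
\begin{equation}\label{J}
J^2\lesssim a_\kappa^2+\kappa\iint\eta^2|v|^3\,dxdt .
\end{equation}
For $\kappa=1$ the last term is at most $\|\eta v\|\,\|\eta v^2\|\lesssim a_1J$. So $J\lesssim a_1$ in this case, and $\|\eta q\|\lesssim a_1$.

For general $\kappa$, the identity $2\kappa v=v_x+v^2-q$ now gives $\kappa\|\eta v\|\lesssim J+a_1$. Also $\|(\eta v)_x\|\lesssim J+a_\kappa$. Using $\|f\|_{L^\infty_x}^2\lesssim\|f\|_{L^2_x}\|f_x\|_{L^2_x}$ and H\"older's inequality, we get
\begin{align*}
\kappa\iint\eta^2|v|^3\,dxdt&\lesssim\kappa a_\kappa\|\eta v\|^{3/2}\|(\eta v)_x\|^{1/2}\\
&\lesssim a_\kappa\kappa^{-1/2}(J+a_1)^{3/2}(J+a_\kappa)^{1/2}\lesssim a_1(J+a_\kappa)^2 .
\end{align*}
In the last step we used $a_\kappa\le a_1$ and $a_\kappa\kappa^{-1/2}a_1^{3/2}\le a_1a_\kappa^{3/2}$. Since $a_1$ is small, \eqref{J} gives $J\lesssim a_\kappa$. Finally, $\phi_kq=\phi_k(v_x+v^2)-2\kappa\phi_kv$, and
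\[
\kappa\|\Pi_\kappa(\phi_kv)\|\le\|(\phi_kv)_x\|\lesssim J+a_\kappa .
\]
This proves the last bound in \eqref{tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-line} for $j=1$]
Let $q,q'$ be smooth solutions whose data $q_0,q_0'$ are small in $H^s$. Define
\[
\|q\|_Y=\|q\|_{C(I;H^s)}+\sup_k\|\phi_kq\|_{L^2H^\rho},\qquad
\omega_K(q_0)=\|(K+|\xi|)^s\,\widehat q_0\|_{L^2},\quad K\ge1 .
\]
If $\rho=0$, then $a_K\simeq\omega_K(q_0)$. If $\rho>0$, then $\sum_{\kappa=2^nK}\kappa^{2\rho}a_\kappa^2\lesssim\omega_K(q_0)^2$, where the sum is over $n\ge0$. Also $\|\Pi_\kappa q\|_{H^{-1}}\lesssim\|q\|_{(\kappa)}$. Splitting $q$ and $\phi_kq$ at frequency $K$ and using \eqref{tails}, we obtain $\|q\|_Y\lesssim\|q_0\|_{H^s}$ and
\[
\|q-q'\|_Y\lesssim K^{1+\rho}\|q-q'\|_{C(I;H^{-1})}+\omega_K(q_0)+\omega_K(q_0').
\]
As $K\to\infty$, $\omega_K\to0$ uniformly on compact subsets of $H^s$. By the theorem of Killip and Vi\c{s}an, if small smooth data converge in $H^s$, then the solutions form a Cauchy sequence in $Y$.

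Let $A=M_1^{-1}q$ and $A'=M_1^{-1}q'$. By Lemma \ref{lem-tail} they solve $LA=\p_xG(A)$. It remains to prove that
\begin{equation}\label{transfer}
\|A-A'\|_\cU\lesssim\|q-q'\|_Y .
\end{equation}
Indeed, the map $U_0\mapsto A$ then extends continuously from smooth data to a ball of $H^s$, and the choice $q'=0$ gives the bound on $\|A\|_\cU$.

By \eqref{p1}, the contraction \eqref{inv} with $\kappa=1$ also acts on a small ball of $H^\rho$. So $A$ and $A'$ are small in $C(I;H^\rho)$, and $d=A-A'$ satisfies $\|d\|_{C(I;H^\rho)}\lesssim\|q-q'\|_Y$. Next,
\[
(\phi_kd)_x=\phi_k(q-q')+(\phi_k'+2\phi_k)d-(A+A')\phi_kd .
\]
By \eqref{p2}, the $L^2H^\rho$ norm of the last term is at most a small multiple of $\|\phi_kd\|_{L^2H^1}$. Absorbing it gives $\|\phi_kd\|_\cE\lesssim\|q-q'\|_Y$. For the traces we use
\[
L(\phi_kd)=\phi_k\p_x\big(G(A)-G(A')\big)+[\p_x^3,\phi_k]d .
\]
From \eqref{p2} and \eqref{p4} we have
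\begin{equation}\label{E-prod}
\|f_1f_2\|_{L^2H^\rho}\lesssim\|f_1\|_\cE\|f_2\|_\cE,\qquad
\|f_1f_2f_3\|_{L^2H^\rho}\lesssim\|f_1\|_\cE\|f_2\|_\cE\|f_3\|_\cE .
\end{equation}
We apply these with each factor multiplied by $\widetilde\phi_k=\phi_{k-1}+\phi_k+\phi_{k+1}$, which equals $1$ near the support of $\phi_k$. This gives $\|L(\phi_kd)\|_\cN\lesssim\|q-q'\|_Y$. Estimate \eqref{loc-T} with $n=k$ then bounds the traces of $\phi_kd$ on its support, uniformly in $k$. This proves \eqref{transfer}.
\end{proof}

\section{Well-posedness -- Proof of Theorem \ref{thm-wp}}\label{sec-wp}

We fix a linear extension operator $E$ that is bounded from $H^\sigma(\R^+)$ to $H^\sigma(\R)$ for all real $\sigma$ \cite{Ry}.

\medskip\noindent
{\bf The boundary correction.} For $A\in\cU$ and $h\in\cH$ we solve
\begin{equation}\label{fix}
w=\cS\Big[h-Q(A+w)+Q(A);\ \p_x\big(\mathbf 1_{x>0}(G(A+w)-G(A))\big)\Big].
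\end{equation}

\begin{lemma}\label{lem-w}
If $\|A\|_\cU+\|h\|_\cH$ is small enough, then \eqref{fix} has a unique solution in a fixed small ball of $\cW$. The solution is a Lipschitz and real analytic function of $(A,h)$, and
\begin{equation}\label{w-est}
\|w\|_\cW\lesssim\|h\|_\cH,\qquad\|w-\cK h\|_\cW\lesssim(\|A\|_\cU+\|h\|_\cH)\|h\|_\cH .
\end{equation}
Suppose in addition that $A\in C^\infty(I;H^\infty(\R))$, and that $h$ is smooth on $I$ and vanishes to infinite order at $t=0$. Then $w\in C^\infty(I;H^\infty(\R^+))$.
\end{lemma}

\begin{proof}
The difference $G(A+w)-G(A)$ is a linear combination of monomials $wy_1$ and, if $j=1$, $wy_1y_2$, where each $y_i$ is $A$ or $w$. For such a monomial $H$, let $F_n=\p_x(\mathbf 1_{x>0}\phi_nH)$, $n\ge0$. We attach $\phi_n$ to the first factor and $\widetilde\phi_n=\phi_{n-1}+\phi_n+\phi_{n+1}$ to the others. For $j\ge2$, we extend the factors by zero and use \eqref{cut}, \eqref{p1} and $s+1\le\rho-1$. For $j=1$, we extend the factors by $E$ and use \eqref{E-prod} and then \eqref{cut}. In both cases
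\[
\|F_n\|_\cN\lesssim\|\phi_nw\|_{\cE_+}\prod_i\|\widetilde\phi_ny_i\|_{\cE_+}.
\]
Each factor in the product is $\lesssim\|A\|_\cU$ or $\lesssim\|w\|_\cW$, uniformly in $n$. So we may multiply by $e^{2n}$ and sum. For $j=1$, the boundary term $Q(A+w)-Q(A)=(2Aw+w^2)(0,\cdot)$ is bounded in $\cH$ by \eqref{p3}.

By Theorem \ref{thm-lin}, the right-hand side of \eqref{fix} is therefore $\cK h$ plus a continuous polynomial map $\cU\times\cW\to\cW$. Each term of this polynomial has degree at least two and contains $w$. The contraction principle and the implicit function theorem give the first two assertions.

For the last assertion, extend $A$ smoothly to $-1\le t\le1$, and extend $h$ and $w$ by zero to $t<0$. For small $\theta\ge0$, let $A_\theta,h_\theta,w_\theta$ be these functions evaluated at time $t-\theta$ and restricted to $t\in I$. Since $w(\cdot,0)=0$, \eqref{cut} gives $w_\theta\in\cW$ and $\|w_\theta\|_\cW\lesssim\|w\|_\cW$. The operator $\cS$ commutes with these delays, by \eqref{K-def} and the causality in Lemma \ref{lem-pure}. Every nonlinear term in \eqref{fix} contains $w$. So $w_\theta$ solves \eqref{fix} with data $(A_\theta,h_\theta)$. After decreasing the smallness threshold by a fixed factor, we conclude that $w_\theta$ is the unique small solution for these data.

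The map $\theta\mapsto(A_\theta,h_\theta)\in\cU\times\cH$ is smooth, and hence so is $\theta\mapsto w_\theta\in\cW$. Differentiating at $\theta=0$ gives $\p_t^nw\in\cW$ for every $n$. Thus $w\in C^\infty(I;H^{r+j}(\R^+))$. On $\R^+$ we have
\[
(-1)^{j+1}\p_x^mw=\p_x\big(G(A+w)-G(A)\big)-w_t .
\]
For $j\ge2$ the right-hand side is in $C^\infty(I;H^{-2})$ by \eqref{p1}, and for $j=1$ it is in $C^\infty(I;L^2)$. So $w\in C^\infty(I;H^3(\R^+))$. Since $H^n(\R^+)$ is an algebra for $n\ge1$, iteration gives $w\in C^\infty(I;H^\infty(\R^+))$.
\end{proof}

\noindent
{\bf Small data.} Let $U_0\in H^s(\R)$ and $g\in\cH$ be small, and let $u_0=U_0|_{\R^+}$. Let $A$ be given by Theorem \ref{thm-line}, put
\[
h=\gamma-\Gamma A-Q(A),
\]
and let $w$ be given by Lemma \ref{lem-w}. On $\R^+\times I$ define
\begin{equation}\label{u-def}
v=A+w,\qquad u=v\quad(j\ge2),\qquad u=-6M_1(v)\quad(j=1).
\end{equation}
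The map $(U_0,g)\mapsto u$ is continuous into $Z^s_1$, and $\|u\|_{Z^s_1}\lesssim\|U_0\|_{H^s}+\|g\|_\cH$. For $j\ge2$ this is immediate, and the map is Lipschitz and real analytic. For $j=1$, estimates \eqref{p1}, \eqref{p2} and \eqref{p3} control the term $v^2$ in the three parts of the $Z_1^s$ norm.

Suppose that $U_0\in H^\infty$ and that $(u_0,g)$ are smooth data. Let $U$ be the smooth solution on the line from Theorem \ref{thm-line}. Then $h_\ell=g_\ell-\p_x^\ell U(0,\cdot)$ if $j\ge2$, and $h=-\frac16(g_0-U(0,\cdot))$ if $j=1$. By the compatibility conditions, $h$ vanishes to infinite order at $t=0$. So $w$ is smooth and $v$ solves \eqref{v-problem}. It follows, using \eqref{miura} when $j=1$, that $u$ is a smooth solution of \eqref{ibvp}.

Smooth solutions are unique. Indeed, the difference $d$ of two smooth solutions $u,u'$ with the same data satisfies $\p_x^\ell d(0,t)=0$ for $\ell<j$. Integration by parts gives
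\[
\frac{d}{dt}\int_0^\infty d^2\,dx=-\big(\p_x^jd(0,t)\big)^2-\frac12\int_0^\infty(u+u')_x\,d^2\,dx,
\]
and Gronwall's inequality gives $d=0$.

Now take $U_0=Eu_0$. We obtain a continuous map from a ball of $D^s_1$ to $Z^s_1$ that sends smooth data to their smooth solutions. It is the only such map, because smooth data are dense. Convergence in $Z_1^s$ implies convergence in $L^2_{\rm loc}$ and convergence of the initial and boundary values. So the equation and the data pass to the limit.

\medskip\noindent
{\bf Large data.} The ibvp is invariant under
\begin{equation}\label{scale}
u\mapsto\ep^{2j}u(\ep x,\ep^mt),\qquad u_0\mapsto\ep^{2j}u_0(\ep x),\qquad g_\ell\mapsto\ep^{2j+\ell}g_\ell(\ep^mt).
\end{equation}
For $0<\ep\le1$ we have $\|f(\ep\,\cdot)\|_{H^\sigma}\le\ep^{-\frac12+\min(\sigma,0)}\|f\|_{H^\sigma}$. Take $\ep=T_0^{1/m}$. Since $s\ge-j$ and $\rho-\ell\ge-\ell$, the rescaled data have $D_1^s$ norm at most
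\[
C\ep^{j-\frac12}R\le Cc_0^{\frac{2j-1}{2m}},
\]
by \eqref{lifespan}. For small $c_0$ the small data result applies. Undoing the scaling gives all the assertions of Theorem \ref{thm-wp}. \qed

\section{Norm inflation -- Proof of Theorem \ref{thm-ill}}\label{sec-ill}

We use the preceding sections with $s=-j$, so $\rho=0$. Fix a nonnegative $\varphi\in C_c^\infty(\R^+)$ with $\|\varphi\|_{L^2}=1$. For $0<\ep\le1$ and $N\ge1$ let
\[
\varphi_\ep(x)=\varphi(\ep x),\qquad\zeta=\ep^{1/2}\varphi_\ep,\qquad f_N=N^j\zeta(x)\cos(Nx).
\]
For fixed $\ep$ and $N\to\infty$, we have $\|f_N\|_{H^{-j}}\to2^{-1/2}$, and $f_N\to0$ in $H^\sigma$ for all $\sigma<-j$. Let $\delta>0$ be small, independently of $\ep$. For large $N$, the construction \eqref{u-def} with $U_0=\delta f_N$ and $g=0$ gives a smooth solution $u^N$ on $I$.

\begin{lemma}\label{lem-low}
There are $\delta,c>0$ such that, for every $\ep\in(0,1]$,
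\[
\limsup_{N\to\infty}\ \sup_{t\in I}\Big(|\la u^N(t),\varphi_\ep\ra|+|\la u^N(t),\p_x^m\varphi_\ep\ra|\Big)\ge c .
\]
\end{lemma}

\begin{proof}
{\bf Case $j\ge2$.} Fix $\psi\in C^\infty(I)$ with $\psi(0)=1$ and $\psi(1)=0$, and let $\Psi(x,t)=\varphi_\ep(x)\psi(t)$. Testing the equation against $\Psi$ gives
\begin{equation}\label{test}
\frac12\iint(u^N)^2\Psi_x\,dxdt=-\delta\la f_N,\varphi_\ep\ra-\iint u^NL\Psi\,dxdt .
\end{equation}
The first term on the right tends to $0$. The second is at most a constant, depending only on $\psi$, times the supremum in the lemma. So it suffices to bound the left-hand side from below.

Let $z^N=S(t)f_N$. By \eqref{quad} and \eqref{w-est},
\[
u^N=\delta z^N-\delta\,\cK\Gamma z^N+e^N,\qquad\sup_{y\ge0}\|e^N\|_{L^2((y,y+1)\times I)}\lesssim\delta^2 .
\]
Since $f_N\rightharpoonup0$ in $H^{-j}$, the compactness in Lemma \ref{lem-pure} gives $\cK\Gamma z^N\to0$ in $L^2$. The functions $z^N$ are bounded in $\cU$, and $\sum_k\sup_{[k,k+1]}|\varphi_\ep'|\lesssim1$ uniformly in $\ep$. Hence
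\begin{equation}\label{expand}
\frac12\iint(u^N)^2\Psi_x\,dxdt=\frac{\delta^2}2\iint(z^N)^2\Psi_x\,dxdt+O(\delta^3)+o(1)
\end{equation}
as $N\to\infty$, where the constant in $O(\delta^3)$ does not depend on $\ep$.

Next we test \eqref{LB}, with $v=z^N$, against $\Psi$. For each fixed $K$ we have $\|P_Kf_N\|_{L^2}\to0$. So $P_1z^N\to0$ in $L^2(\R\times I)$, and $B(z^N,z^N)\to0$ in the same space by \eqref{B-L2} and dominated convergence. Therefore
\[
\frac12\iint(z^N)^2\Psi_x\,dxdt=-\la B(f_N,f_N),\varphi_\ep\ra+o(1).
\]
Here $\widehat f_N(\xi)=\frac12N^j\big(\widehat\zeta(\xi-N)+\widehat\zeta(\xi+N)\big)$. For all choices of signs, $N^{2j}|b(\eta_1\pm N,\eta_2\pm N)|\lesssim\la\eta_1\ra^j\la\eta_2\ra^j$, so dominated convergence applies. The two terms with equal signs tend to $0$ because $\widehat\varphi_\ep$ decays. For opposite signs, $N^{2j}b\to-\frac1{2m}$. Thus
\[
-\la B(f_N,f_N),\varphi_\ep\ra\longrightarrow\frac1{4m}\int\zeta^2\varphi_\ep\,dx=\frac1{4m}\int\varphi^3\,dx .
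\]
We now choose $\delta$ so small that the term $O(\delta^3)$ in \eqref{expand} is less than half of the limit of the main term. Then \eqref{test} gives the lemma.

\medskip\noindent
{\bf Case $j=1$.} Write $u^N=-6M_1(v^N)$ as in \eqref{u-def}. The sequence $v^N$ is bounded in $C(I;L^2(\R^+))\cap L^2(I;H^1_{\rm loc})$, and hence in $L^6_{\rm loc}$ by \eqref{E-prod}. By the equation, $v^N_t$ is bounded in $L^2(I;H^{-2}_{\rm loc})$. By the Aubin--Lions--Simon lemma \cite{Sim}, a subsequence converges to some $v$ in $C(I;H^{-1}_{\rm loc})$ and in $L^2_{\rm loc}$. By interpolation it converges in $L^3_{\rm loc}$ as well. So $Lv=\p_xG(v)$ on $\R^+\times(0,1)$, and $u^N\to u=-6M_1(v)$ in distributions.

The limit $v$ satisfies the same bounds as $v^N$. Thus for $\beta\in C_c^\infty(\R^+)$ we have $L(\beta v)\in L^2(I;H^{-1})$ and $\beta v(0)\in L^2$. By \eqref{loc-E} and a partition of unity, $\beta v\in C(I;L^2)$. Consequently $t\mapsto\la u(t),\varphi_\ep\ra$ is continuous on $I$.

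We compute its value at $t=0$. By \eqref{inv}, $v^N(0)$ is the restriction to $\R^+$ of
\[
A^N(0)=-\tfrac\delta6(\p_x-2)^{-1}f_N-(\p_x-2)^{-1}\big(A^N(0)^2\big).
\]
The first term equals $-\frac\delta6\zeta\sin(Nx)+o(1)$ in $L^2$. The second is bounded in $H^{1/4}$, and so is precompact in $L^2_{\rm loc}$. It follows that
\[
v^N(0)+\tfrac\delta6\zeta\sin(Nx)\to v(0)\quad\text{in }L^2_{\rm loc}.
\]
Passing to the limit in $M_1(v^N(0))=-\frac\delta6f_N$ gives $M_1(v(0))+\frac{\delta^2}{72}\zeta^2=0$. Hence $u(0)=\frac{\delta^2}{12}\zeta^2$, and
\[
\limsup_{N\to\infty}\ \sup_{t\in I}|\la u^N(t),\varphi_\ep\ra|\ge\sup_{t\in I}|\la u(t),\varphi_\ep\ra|\ge\frac{\delta^2}{12}\int\varphi^3\,dx .
\]
This proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-ill}]
Let $\ep=1/n$ and $T_n=\ep^m$. By \eqref{scale},
\[
u_n(x,t)=\ep^{-2j}u^N(x/\ep,t/\ep^m)
\]
is a smooth solution on $[0,T_n]$ with zero boundary data and with $u_n(0)\in C_c^\infty(\R^+)$. We have
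\[
\la u_n(\ep^mt),\varphi\ra=\ep^{1-2j}\la u^N(t),\varphi_\ep\ra,\qquad
\la u_n(\ep^mt),\varphi^{(m)}\ra=\ep^{1-2j-m}\la u^N(t),\p_x^m\varphi_\ep\ra .
\]
By Lemma \ref{lem-low}, we can choose $N=N(n)$ so large that $\|u_n(0)\|_{H^{-j-1/n}}\le1/n$ and
\[
\sup_{0\le t\le T_n}\Big(|\la u_n(t),\varphi\ra|+|\la u_n(t),\varphi^{(m)}\ra|\Big)\ge\frac c2\,n^{2j-1}.
\]
For every $\sigma\in\R$, the left-hand side is at most $C_\sigma\sup_{0\le t\le T_n}\|u_n(t)\|_{H^\sigma(\R^+)}$. The theorem follows.
\end{proof}

\end{document}
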